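\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\Attr{Attr}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\GL{GL}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\V{\mathbb V}\def\Hb{\mathbb H}
\def\h{\hbar}\def\gl{\mathfrak{gl}}
\def\A{\mathsf A}\def\w{\mathsf w}\def\x{\mathsf x}\def\y{\mathsf y}\def\N{\mathsf N}\def\sS{\mathsf S}
\def\M{\mathcal M}\def\cO{\mathcal O}\def\cH{\mathcal H}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\hF{\widehat{\mathcal F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Marked quiver varieties and Yangian $R$-matrices of $\gl(M|N)$}
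\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi and Rozansky attached varieties to linear quivers with marked arrow and bow edges, and obtained from them the Yangian $R$-matrix of the defining representation of $\gl(M|N)$ for $M+N=2$. We prove their correspondence for every marked quiver, with no condition on $M$, $N$, the charges, the marks or the order of the edges. Super stable envelopes identify the localized critical cohomology of the varieties with a tensor product of oscillator modules, and they transform according to the Yangian $\check R$-matrices of these modules. Separated quivers give exterior and symmetric powers. Other quivers can give infinite-dimensional modules, and there is no Hanany-Witten move for a marked and an unmarked edge. For the smooth family of Rim\'anyi and Rozansky we represent the envelopes by super weight functions.
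\end{abstract}

\maketitle

\section{Introduction}

Stable envelopes identify the equivariant cohomology of type $A$ Nakajima varieties with tensor products of Yangian modules \cite{MO}. Rim\'anyi and Rozansky \cite{RR} proposed a version of this correspondence for the superalgebra $\gl(M|N)$. Their varieties come from linear quivers with arrow and bow edges, some of which are \emph{marked}, that is, Legendre-transformed. They proved the correspondence for $M+N=2$ and tensor powers of the defining representation.

In this paper we prove it for all marked quivers. Let $Q$ have $M$ unmarked arrow edges, $N$ marked arrow edges and $K$ bow edges, in any order. The mark, charge and position of the $j$-th bow edge determine an oscillator module $\cO_j$ of $\gl(M|N)$. Let $\Hb_Q$ be the localized equivariant critical cohomology of the varieties of $Q$, summed over all weights. We show that super stable envelopes exist and are isomorphisms
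\[
\Stab_\sigma\colon \cO_{\sigma(1)}\otimes\cdots\otimes\cO_{\sigma(K)}\otimes\C(z,\h)\longrightarrow\Hb_Q,\qquad\sigma\in S_K .
\]
After a normalization of signs, the envelopes of adjacent permutations differ by the Yangian $\check R$-matrix times a scalar function (Theorems \ref{thm:exist} and \ref{thm:main}). We use critical cohomology because the varieties are critical loci and may be singular. For the smooth family of \cite[\S2.4.2]{RR} it is ordinary cohomology.

This settles the two points left open in the remark of \cite[\S2.4.1]{RR}. A separated quiver represents the expected tensor product for every arrangement of the marks. On the other hand, a marked edge cannot in general be moved past an unmarked edge of the other type (Corollary \ref{cor:HW}). Such a move can replace a finite-dimensional module by an infinite-dimensional one.

In Sections \ref{sec:var} and \ref{sec:fix} we describe the varieties and their fixed points. Sections \ref{sec:stab} and \ref{sec:ltc} construct the envelopes and their $R$-matrices, which are identified in Section \ref{sec:yang}. In Section \ref{sec:wf} we extend the weight functions of \cite{RR} to all $M$, $N$ and all exterior powers. We have such formulas only for the smooth family, and we do not treat $K$-theory or elliptic cohomology.

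The closest earlier work is that of Cao, Okounkov, Zhou and Zhou \cite{COZZ1,COZZ2,COZZ3}. They construct critical stable envelopes for symmetric GIT quotients of linear representations, as closures of attracting sets. They also build Yangians from the resulting $R$-matrices and work out examples, including $\gl(1|1)$. Section \ref{sec:stab} follows their approach, with a direct proof that covers the non-linear bow varieties. Ishtiaque, Moosavian and Zhou \cite{IMZ} obtained the elliptic $R$-matrix of $\mathfrak{sl}(1|1)$. Yang \cite{Y} realized $U(\gl(M|N))$ by convolution on the nilpotent parts of the mixed bundles of \cite{RR}, and Tamagni \cite{Ta} obtained $R$-matrices of $\mathfrak{sl}_2$ Verma modules from stable envelopes. A Yangian action on the cohomology of the varieties of \cite{RR} was expected in \cite[\S1]{IMRY}. A physical counterpart of Corollary \ref{cor:HW} is discussed in \cite[\S2.9]{AH}.

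\section{Marked quiver varieties}\label{sec:var}

\subsection{Edge varieties}
The vertices of $Q$ are $0,\ldots,\ell$, and the edge $e$ joins $e-1$ and $e$. Put $s(e)=-1$ if $e$ is marked and $s(e)=1$ otherwise. The vertex $v$ carries a space $V_v$, with $V_0=V_\ell=0$. When an edge is fixed, $V_-$ and $V_+$ are the spaces at its left and right ends.

The arrow edges are numbered $i=1,\ldots,m$ from the left, where $m=M+N\ge1$, and their signs are $s_i$. The bow edges are numbered $j=1,\ldots,K$. The $j$-th one has sign $\varsigma_j$, has $p_j$ arrow edges on its left, and has a fixed charge $k_j=\dim V_--\dim V_+\in\Z$.

For an arrow edge, $\M_e$ is the space of pairs $C\colon V_-\to V_+$, $D\colon V_+\to V_-$, and we put $\mu_e^-=DC$, $\mu_e^+=CD$. For a bow edge we use the description of \cite{NT,T}. Let $\C_e$ be a line. Then $\M_e$ consists of the maps $A\colon V_-\to V_+$, $B_\pm\in\End V_\pm$, $a\colon\C_e\to V_+$, $b\colon V_-\to\C_e$ such that
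\begin{equation}\label{eq:tri}
B_+A-AB_-+ab=0
\end{equation}
and
\begin{itemize}
\item[(S1)] no nonzero $B_-$-invariant subspace lies in $\ker A\cap\ker b$;
\item[(S2)] no proper $B_+$-invariant subspace contains $\operatorname{im}A+\operatorname{im}a$.
\end{itemize}
We put $\mu_e^\pm=B_\pm$. By \cite{NT,T}, equation \eqref{eq:tri} is transversal, $A$ has full rank, and $\M_e$ is a connected smooth affine symplectic variety. For both types of edges the moment map is $(-\mu_e^-,\mu_e^+)$.

We need two extensions of this setting. First, a bow edge may be \emph{empty}, meaning $\C_e=0$. Then $A$ is invertible and $\M_e=T^*\GL(V_-)$. Second, we append an empty unmarked bow edge to the right end of $Q$, and allow the new last vertex, still called $\ell$, to carry $V_\ell=\C^r$. This changes nothing if $r=0$.

The non-empty bow edges and the coordinate lines of $V_\ell$ are called \emph{sources}. The lines are \emph{auxiliary} sources, and for them we put $\varsigma=1$, $p=m$, $k=1$.

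\subsection{The potential}
Call an inner vertex $v$ \emph{pure} if $s(v)=s(v+1)$, and \emph{mixed} otherwise. Put
\[
\M=\prod_e\M_e\times\prod_{v\text{ pure}}\End V_v,\qquad G=\prod_{0<v<\ell}\GL(V_v).
\]
With $\Phi_v\in\End V_v$, define
\[
\w=\sum_{v\text{ pure}}s(v)\Tr\Phi_v(\mu_v^+-\mu_{v+1}^-)+\sum_{v\text{ mixed}}s(v)\Tr\mu_v^+\mu_{v+1}^- .
\]
This is the function of \cite[\S2.3]{RR} with a nondegenerate quadratic form removed. Indeed, a vertex with one mark and a vertex with two marks contribute there
\begin{align*}
\Tr\bigl(\Phi\mu'+Z(\Phi-\mu)\bigr)&=\Tr\mu\mu'+\Tr(\Phi-\mu)(Z+\mu'),\\
\Tr\bigl(Z(\Phi-\mu)+Z'(\Phi-\mu')\bigr)&=\Tr Z(\mu'-\mu)+\Tr(Z+Z')(\Phi-\mu').
\end{align*}
Signs are absorbed by rescaling the moment maps. Only the parity of the number of marks at each vertex matters, so the one-sided marks of \cite{RR} are covered as well.

A critical point of $\w$ is the same as a point of $\prod\M_e$ together with $\x_v,\y_v\in\End V_v$ such that $\y_\ell=0$ and
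\begin{equation}\label{eq:crit}
\begin{aligned}
e\text{ unmarked:}&\quad\mu_e^\pm=\x_\pm,\text{ and the vector field of }(\y_-,\y_+)\text{ on }\M_e\text{ vanishes};\\
e\text{ marked:}&\quad\mu_e^\pm=\y_\pm,\text{ and the vector field of }(\x_-,\x_+)\text{ on }\M_e\text{ vanishes}.
\end{aligned}
\end{equation}
At a pure vertex, $\Phi_v$ is whichever of $\x_v,\y_v$ is not the moment map. In particular $[\x_v,\y_v]=0$, and the maps $C$, $D$, and the maps $A$ of empty edges, intertwine both $\x$ and $\y$.

\subsection{Stability}
A collection of subspaces $S_v\subset V_v$ with $S_\ell=0$ is \emph{destabilizing} if it is nonzero, invariant under all $C,D,A,B_\pm,\Phi$, killed by all $b$, and $AS_-=S_+$ on every bow edge. By (S1), $A$ is then bijective on $S_-$. A point of $\M$ is \emph{stable} if it has no destabilizing collection. This is the condition of \cite{NT}. For separated quivers it agrees on the critical locus with that of \cite{RR}, by Lemma \ref{lem:inj}(a). For the other marked quivers no condition is specified in \cite{RR}. We put
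\[
Y=\M^{\rm st}/G,\qquad X=\operatorname{Crit}(\w)\subset Y,\qquad Y_0=\M/\!/G .
\]
The quiver variety is $X$.

\begin{lemma}
All stabilizers of $G$ in $\M$ are connected, and those of stable points are trivial. The variety $Y$ is smooth, and $\pi\colon Y\to Y_0$ is projective with relatively ample bundle $\bigotimes\det V_v^*$.
\end{lemma}

\begin{proof}
A stabilizer is the set of invertible elements of an affine space, so it is connected. If $g$ fixes a point, then $\operatorname{im}(g-1)$ is zero or destabilizing. Here $AS_-=S_+$ follows from (S2) applied to $(g-1)^{-1}(AS_-)$.

Suppose that a cocharacter of $G$ has a limit in $\M$ at a given point. The graded pieces of nonzero degree of the limit have $a=b=0$, so $A$ is invertible on them. Hence the part of positive degree is zero or destabilizing. Conversely, if $S$ is destabilizing, then $S\oplus V/S$ satisfies (S1) and (S2), and it is such a limit. By the Hilbert-Mumford criterion, our stable points are both the stable and the semistable points for $\bigotimes\det V_v^*$.
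\end{proof}

\begin{lemma}\label{lem:inj}
The following hold at a stable critical point.
\begin{itemize}
\item[(a)] If there is no source to the left of a vertex $v$, then all maps $C$ to the left of $v$ are injective. If there is none to the right, then all maps $D$ to the right are injective.
\item[(b)] If all sources are unmarked, then $\y=0$. This also holds on the critical scheme.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take the kernels of the composite maps $V_{v'}\to V_v$ for $v'\le v$, and zero at the other vertices. They are invariant under $\x$ and $\y$, and also under $D$, because $CD$ equals $\x$ or $\y$. So they vanish by stability. The second claim is proved in the same way, using $D$ and $A^{-1}$.

(b) By \eqref{eq:crit}, the vector field of $\y\in\operatorname{Lie}G$ vanishes at the point, and the action is free.
\end{proof}

For a set $J$ of sources, let $Y_J\supset X_J$ be the varieties in which only these sources are present, the other bow edges being empty. We take the disjoint union over all dimension vectors with the given $k_j$. A dimension vector is recorded by its \emph{weight} $\lambda=\sum\lambda_i\epsilon_i\in\Z^m$, where at the $i$-th arrow edge
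\[
\lambda_i=\dim V_+-\dim V_-+s_i\sum_{j\in J,\ p_j<i}\varsigma_j .
\]
If there are no marks, $\lambda_i$ is the charge of this edge in the sense of \cite{RR}.

\section{Torus fixed points and equivariant cohomology}\label{sec:fix}

\subsection{The torus action}
The torus $\A=(\C^\times)^J$ scales the lines of the sources, with weights $z_j$. An extra $\C^\times_\h$ scales $D,a,B_\pm$ on the edge $e$ with weight $s(e)\h$, and $\Phi_v$ with weight $-s(v)\h$. The torus $\T=\A\times\C^\times_\h$ preserves $\w$. The group $G\times\A$ preserves the symplectic forms, and $\End V_v$ is self-dual. Hence
\begin{equation}\label{eq:sd}
\text{if a torus in $G\times\A$ fixes $x\in\M$, then $T_x\M$ is a self-dual module over it.}
\end{equation}

\begin{lemma}\label{lem:fact}
Let $J=J_1\sqcup\cdots\sqcup J_g$, and let $(\C^\times)^g\subset\A$ scale each block as a whole. Direct sum identifies its fixed locus in $Y_J$ with $Y_{J_1}\times\cdots\times Y_{J_g}$. Potentials and weights add.
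\end{lemma}

\begin{proof}
At a fixed point the torus acts on the $V_v$ through $G$, and the point is the sum of its weight spaces. A summand that contains no source is zero, since otherwise it is destabilizing. The other summands are points of the $Y_{J_\alpha}$. Conversely, a sum of stable points is stable, because a destabilizing collection projects to a destabilizing collection in some summand.
\end{proof}

\subsection{Oscillator modules}\label{sec:osc}
Let $\V=\C^{M|N}$ have the basis $v_1,\ldots,v_m$, where $v_i$ is even if $s_i=1$ and odd otherwise. A vector of weight $\lambda$ in any module is called even if $\prod s_i^{\lambda_i}=1$ and odd otherwise.

Fix $\varsigma,p,k$. Take supercommuting variables $\xi_1,\ldots,\xi_m$, with $\xi_i$ odd exactly when $s_i=\varsigma$. The operators $E_{ab}=\xi_a\partial_b$ satisfy the relations of $\gl(M|N)$. Consider the Fock space whose generator $|0\rangle$ is killed by $\partial_i$ for $i\le p$ and by $\xi_i$ for $i>p$. The module $\cO$ is spanned by the vectors $|c\rangle=\prod_{i\le p}\xi_i^{c_i}\prod_{i>p}\partial_i^{c_i}|0\rangle$, where
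\begin{equation}\label{eq:c}
c_i\ge0,\qquad c_i\le1\ \text{ if }s_i=\varsigma,\qquad\sum_{i\le p}c_i-\sum_{i>p}c_i=k .
\end{equation}
The weight of $|c\rangle$ has $\lambda_i=c_i$ for $i\le p$ and $\lambda_i=\varsigma s_i-c_i$ for $i>p$. Thus the weights have multiplicity one and form a box intersected with a hyperplane. For $a\ne b$, the operator $E_{ab}$ is nonzero on a weight vector whenever the target weight occurs. So $\cO$ is irreducible or zero.

For $p=m$ we have $\cO=\Lambda^k\V$ if $\varsigma=1$. If $\varsigma=-1$ we have $\cO=S^k\V$, which is the $k$-th exterior power of the parity-flipped $\V$ up to an overall parity. These are the modules of \cite[\S2.4]{RR}. A nonzero $\cO$ is infinite-dimensional exactly when there are arrow edges of sign $-\varsigma$ on both sides of the bow edge.

We write $\cO_j$ for the module of the source $j$. If some $\cO_j$ is zero, all statements about cohomology below are trivial, so we assume $\cO_j\neq0$. The \emph{vacuum} $c^\circ$ is defined as follows. If $k\ge0$, put $c_i=0$ for $i>p$ and make $c_p,c_{p-1},\ldots$ in turn as large as possible. If $k<0$, put $c_i=0$ for $i\le p$ and do the same with $c_{p+1},c_{p+2},\ldots$. Its weight $\lambda^\circ$ minimizes every partial sum $\lambda_1+\cdots+\lambda_i$. In particular, tensor products of the $\cO_j$ have finite-dimensional weight spaces.

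\subsection{One source}

\begin{proposition}\label{prop:one}
Let $J=\{j\}$. The scheme $X_J$ is empty in weight $\lambda$ unless $\lambda$ is the weight of some $|c\rangle\in\cO_j$. In that case it is an affine space of dimension $\sum_{s_i=-\varsigma_j}c_i$. Its codimension in $Y_J$ is even.
\end{proposition}

\begin{proof}
Suppose that the source is a bow edge. Reversing all signs replaces $\w$ by $-\w$, so we may assume that it is unmarked. By Lemma \ref{lem:inj}, $\y=0$, and the spaces $V_v$ form $\x$-invariant flags in the two spaces $V_\pm$ of this edge. On an unmarked arrow edge, the map opposite to the inclusion is $\x$. It exists exactly when $\x$ kills the corresponding subquotient. On a marked arrow edge the opposite map is zero.

Let $S_-$ be the largest $B_-$-invariant subspace of $\ker b$. If it is nonzero, then intersecting the flags with $S_-$ and $AS_-$ gives a destabilizing collection. So $b$ is a cyclic covector. Conversely, this condition implies stability and (S1).

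Hence there is a unique identification $V_-=\C[x]/(f)$, with $f$ monic of degree $n$, in which $b$ is the coefficient of $x^{n-1}$. Put $\omega=A(1)$. Equation \eqref{eq:tri} says that $A(x^d)=B_+^d\omega$ for $d<n$, and that $a(1)=-f(B_+)\omega$. If $n=0$, put $f=1$ and $\omega=-a(1)$. Condition (S2) says that $\omega$ is cyclic. So $V_+=\C[x]/(g)$, and the monic polynomials $f,g$ are the only remaining data.

The two flags amount to factorizations $f=\prod_{i\le p}f_i$ and $g=\prod_{i>p}f_i$ into monic polynomials. The degrees $c_i$ of the $f_i$ are determined by the dimension vector. The only condition is $f_i\in\{1,x\}$ when $s_i=1$. This gives \eqref{eq:c}, the weight, and the affine space. Stability is an open condition and each step is valid over a local $\C$-algebra, so the description is scheme-theoretic. For an auxiliary source the argument is the same, with $V_\ell$ in place of $V_-$.

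Modulo $2$, $\dim Y$ equals $\sum_{v\text{ mixed}}\dim V_v$, since the $\M_e$ are symplectic. Summing $\dim V_-+\dim V_+$ over the marked edges shows that $\dim X$ has the same parity.
\end{proof}

The torus $\T$ acts linearly on this affine space, with origin $f_i=x^{c_i}$. By Lemma \ref{lem:fact}, the locus $X_J^\A$ is a disjoint union of affine spaces, indexed by the standard basis of $\bigotimes_{j\in J}\cO_j$. If there are no marks, these are the tie diagrams of \cite{RS}.

\begin{corollary}\label{cor:HW}
There is no Hanany-Witten move for a marked and an unmarked edge of different types.
\end{corollary}

\begin{proof}
Write $\mathsf a$, $\mathsf a^*$, $\mathsf b$ for an unmarked arrow, a marked arrow and an unmarked bow edge, and write the dimensions between them. Compare
\[
0\ \mathsf a\ 1\ \mathsf a\ 2\ \mathsf a^*\ 2\ \mathsf b\ 1\ \mathsf b\ 0
\qquad\text{and}\qquad
0\ \mathsf a\ 1\ \mathsf a\ 2\ \mathsf b\ n\ \mathsf a^*\ 1\ \mathsf b\ 0 .
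\]
The Euler characteristic of $X$ is the number of components of $X^\A$. For the first quiver it is $2$. For the second, the last bow edge has $c=(1,0,0)$, $(0,1,0)$ or $(0,0,1)$. The other one then has $c=(0,1,n-1)$, $(1,0,n-1)$ or $(1,1,n)$, respectively. So the Euler characteristic is $1$ for $n=0$ and $3$ for $n\ge1$. No value of $n$ gives an isomorphic variety.
\end{proof}

\subsection{The smooth case}
The \emph{mixed bundle} $\hF_\lambda$ of \cite{RR} consists of the pairs $(\cF_\bullet,\phi)$ of a flag of type $\lambda$ and an endomorphism, such that $\phi\cF_i\subset\cF_{i-1}$ if $s_i=1$ and $\phi\cF_i\subset\cF_i$ if $s_i=-1$.

\begin{lemma}\label{lem:smooth}
Suppose that all sources in $J$ are unmarked and lie to the right of all arrow edges. Then the scheme $X_J$ is smooth, and its normal bundle with the Hessian form is $\Psi\oplus\Psi^*$ with the natural pairing, for a vector bundle $\Psi$. If all sources are auxiliary, then $X_J=\bigsqcup_\lambda\hF_\lambda$.
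\end{lemma}

\begin{proof}
Let $\psi\in\Psi$ consist of $D$ on the marked arrow edges, $B_-$ on the marked empty edges, and $\Phi$ at the unmarked pure vertices. Then $\w=\langle\psi,\zeta\rangle$, where $\zeta$ depends only on the other variables. By Lemma \ref{lem:inj}, $\psi=0$ at every stable critical point. If a point with $\psi=0$ is stable, it remains stable for all $\psi$. Therefore $d\zeta$ is surjective at the stable zeros of $\zeta$, which gives the first claim. The second follows from Lemma \ref{lem:inj}, with $\phi=\x_\ell$.
\end{proof}

\subsection{Critical cohomology}
Let $H_\T(Y,\w)$ be the equivariant cohomology of the vanishing cycle complex $\varphi_\w\C=(R\Gamma_{\{\operatorname{Re}\w\ge0\}}\C_Y)|_{\w=0}$. This complex is supported on $X$. We use the following standard facts, for which see \cite{COZZ1}.

\begin{itemize}
\item[(C1)] Let $Z\subset Y\times Y'$ be closed, invariant and proper over $Y$, and let $\w=\w'$ on $Z$. An equivariant Borel-Moore class on $Z$ defines a map $H_\T(Y',\w')\to H_\T(Y,\w)$. This is compatible with convolution and external products, and it includes pullbacks, proper pushforwards and the action of $H_\T(Y)$.
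\item[(C2)] Restriction to $Y^\A$ becomes an isomorphism over $\C(z,\h)$; see also \cite{KR}.
\item[(C3)] Let the scheme $X$ be smooth, with normal bundle $\cE$. Let $\cE_{\mathbb R}$ be a maximal real subbundle on which the real part of the Hessian is negative. If $\cE_{\mathbb R}$ is oriented, then $H_\T(Y,\w)=H_\T(X)\,\tau$, where $\tau$ is its Thom class, of degree $\rk\cE$.
\item[(C4)] Hyperbolic localization commutes with $\varphi_\w$ \cite{Ri,D}. Thus, if the attracting set of a fixed component $F$ is closed, every class supported on it is the pushforward of the pullback of a class in $H_\T(F,\w)$.
\end{itemize}

Put $\Hb_J=H_\T(Y_J,\w)\otimes\C(z,\h)$ and $\cH_j=H_{\C^\times_\h}(Y_{\{j\}},\w)\otimes\C(\h)$, taking direct sums over the weights. Let $\Hb_Q=\Hb_{\{1,\ldots,K\}}$. By Proposition \ref{prop:one} and (C3), $\cH_j$ has a basis of Thom classes $\tau_c$, indexed like the basis of $\cO_j$. They have even cohomological degree, so their external products commute. A class in $H_\T(Y_{\{j\}})$ acts on $\tau_c$ by its restriction to the origin.

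\section{Super stable envelopes}\label{sec:stab}

\subsection{Definition}
Let $\sigma=(J_1,\ldots,J_g)$ be an ordered partition of $J$, and let $\A_\sigma=(\C^\times)^g$ be its torus. Permutations are the partitions into singletons. Choose a cocharacter $\chi$ of $\A_\sigma$ with $\chi_1>\cdots>\chi_g$, and take limits as $t\to0$.

Let $F$ be a fixed component of $Y=Y_J$. Its normal bundle is $\N_F^+\oplus\N_F^-$, with attracting and repelling parts of equal rank by \eqref{eq:sd}. The set $\Attr F$ is an affine bundle over $F$. Let $h(F)$ be the weight of $\chi$ on $\bigotimes\det V_v$ over $F$. Since $\pi$ is projective, the set
\[
\Attr^{\ge}F=\Attr F\cup\bigcup_{h(F')>h(F)}\Attr F'
\]
is closed \cite[\S3.2]{MO}. Classes in $H_\T(F,\w)=H_{\T/\A_\sigma}(F,\w)\otimes\C[\operatorname{Lie}\A_\sigma]$ have a degree $\deg_\sigma$ in the second factor.

A $\C[z,\h]$-linear map $\Stab_\sigma\colon H_\T(Y^{\A_\sigma},\w)\to H_\T(Y,\w)$ is a \emph{super stable envelope} if, for all $\gamma\in H_{\T/\A_\sigma}(F,\w)$,
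\begin{description}
\item[B1] $\Stab_\sigma\gamma$ is supported on $\Attr^\ge F$;
\item[B2] $(\Stab_\sigma\gamma)|_F=e(\N_F^-)\,\gamma$;
\item[B3] $\deg_\sigma(\Stab_\sigma\gamma)|_{F'}<\rk\N_{F'}^-$ for $F'\ne F$.
\end{description}

Such a map is unique. Indeed, a nonzero difference of two candidates would have a component $F'$ of least height that contributes to its support. By (C4), applied in the complement of the higher attracting sets, its restriction to $F'$ would be $e(\N_{F'}^-)\gamma'$ with $\gamma'\ne0$. This contradicts {\bf B2} or {\bf B3}.

\subsection{A dimension estimate}
For linear quiver representations, estimates of the following kind are proved in \cite{MR,COZZ3}.

\begin{lemma}\label{lem:small}
For fixed components $F,F'$ of the same weight, the complement of the diagonal in $F\times_{Y_0}F'$ has dimension less than $\frac12(\dim F+\dim F')$.
\end{lemma}

\begin{proof}
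Put $\widetilde G=G\times\A_\sigma$. Let $o\in Y_0^{\A_\sigma}$, and let $x_0$ be a point of the closed $G$-orbit over $o$. The group $\widetilde G_{x_0}$ is an extension of $\A_\sigma$ by the connected reductive group $G_{x_0}$. Choose a maximal torus $\widetilde\sS$ in it, and put $\sS=\widetilde\sS\cap G$ and
\[
\delta(o)=\dim_{x_0}\M^{\widetilde\sS}-\dim G^{\widetilde\sS}+\dim\sS .
\]
Here $G^{\widetilde\sS}$ is the centralizer. The stabilizer of $x_0$ in $G^{\widetilde\sS}$ is $\sS$, and there are countably many conjugacy classes of tori. So the points with $\delta(o)<d$ lie in a countable union of constructible sets of dimension less than $d$. We claim that
\begin{equation}\label{eq:fib}
2\dim\bigl(F\cap\pi^{-1}(o)\bigr)\le\dim F-\delta(o)-\dim\sS .
\end{equation}

Let $x\in\M^{\rm st}$ represent a point of this fiber. Its stabilizer $\A'\subset\widetilde G$ maps isomorphically to $\A_\sigma$. By Kempf's theorem \cite[\S4]{K}, some cocharacter $\nu$ of $G$ commuting with $\A'$ takes $x$ to the closed orbit. After moving $x$ by $G$, we may assume that the limit is $x_0$ and that $\A'$ and $\nu$ lie in $\widetilde\sS$. After a small perturbation we may also assume that $\nu$ is generic in $\sS$.

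By \eqref{eq:sd}, the points of $\M^{\A'}$ that $\nu$ attracts to $x_0$ form a set of dimension $\frac12(\dim_{x_0}\M^{\A'}-\dim_{x_0}\M^{\widetilde\sS})$. This set is preserved by $\sS\ltimes U$, where $U\subset G^{\A'}$ is the unipotent group contracted by $\nu$. We have $\dim U=\frac12(\dim G^{\A'}-\dim G^{\widetilde\sS})$, and $\sS\ltimes U$ acts freely on stable points. Also $\dim F=\dim_{x_0}\M^{\A'}-\dim G^{\A'}$. There are countably many pairs $(\A',\nu)$, so \eqref{eq:fib} follows.

Let $Z$ be an irreducible component of the set in the lemma, and let $\Sigma$ be its image in $Y_0$. Choose $o\in\Sigma$ with $\delta(o)\ge\dim\Sigma$. If $\sS$ were trivial, the closed orbit would be free and $\pi^{-1}(o)$ would contain at most one point. So $\dim\sS\ge1$. The fiber of $Z$ over $o$ has dimension at least $\dim Z-\dim\Sigma$. Applying \eqref{eq:fib} to $F$ and $F'$ gives $\dim Z\le\frac12(\dim F+\dim F')-1$.
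\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:exist}
Super stable envelopes exist for every marked quiver and every $\sigma$. If $\sigma'=(J_1',J_2',\ldots)$ is obtained from $\sigma$ by merging consecutive blocks, then
\begin{equation}\label{eq:triangle}
\Stab_\sigma=\Stab_{\sigma'}\circ\bigl(\Stab_{\sigma|J_1'}\otimes\Stab_{\sigma|J_2'}\otimes\cdots\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Gamma_F\subset Y\times F$ be the closure of the graph of $\Attr F\to F$. It has dimension $d=\frac12(\dim Y+\dim F)$, and it lies in the closed set
\[
Z_F=\{(y,y')\in Y\times F\mid\lim\chi(t)\pi(y)=\pi(y')\}.
\]
This set is proper over $Y$, and $\w(y)=\w(y')$ on it. So $[\Gamma_F]$ defines a map by (C1). It satisfies {\bf B1}. It satisfies {\bf B2} because the graph is already closed over the complement of the higher attracting sets.

The restriction of $[\Gamma_F]$ to $F'\times F$ is a Borel-Moore class on $F'\times_{Y_0}F$ of dimension $\frac12(\dim F+\dim F')-\rk\N_{F'}^-$. Expand it in the variables of $\A_\sigma$. A coefficient in degree at least $\rk\N^-_{F'}$ has dimension at least $\frac12(\dim F+\dim F')$, so it vanishes by Lemma \ref{lem:small}. This proves {\bf B3}.

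The set $Z_F$ is the union over $F'$ of affine bundles of rank $\frac12(\dim Y-\dim F')$ over $F'\times_{Y_0}F$. By Lemma \ref{lem:small}, its only component of dimension at least $d$ is $\Gamma_F$. Let $\chi'$ be a cocharacter for $\sigma'$, and replace $\chi$ by $\chi+n\chi'$ with $n\gg0$. A linear embedding of $Y_0$ shows that taking the limit under $\chi'$ and then under $\chi$ gives the limit under this cocharacter. So the convolution on the right of \eqref{eq:triangle} is a class of dimension $d$ supported on $Z_F$. Hence it is a multiple of $[\Gamma_F]$. Both classes restrict on $F\times F$ to $e(\N_F^-)$ times the diagonal, so the multiple is $1$.
\end{proof}

\subsection{Ordinary cohomology}\label{sec:ord}
Assume the hypothesis of Lemma \ref{lem:smooth}. The splitting $\Psi\oplus\Psi^*$ orients $\cE_{\mathbb R}$, so $H_\T(Y,\w)=H_\T(X)\tau$. Over $X\cap F$ we have $\cE=\cE^0\oplus\cE^+\oplus\cE^-$, with $\cE^\pm$ dual to each other. Therefore
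\[
\tau|_F=\pm e(\cE^-)\,\tau_F,\qquad\N_F^-=\N_{X\cap F/X}^-+\cE^- .
\]
So $\gamma\mapsto\pm\Stab_\sigma(\gamma\tau_F)/\tau$, with the same sign, satisfies {\bf B1}--{\bf B3} for the smooth variety $X$ with zero potential. We denote this map by $\Stab_\sigma^X$. For a permutation $\sigma$, its value on the unit of the component $c=(c^{(j)})$ is denoted by $\kappa_{\sigma,c}$.

If $X$ is a mixed bundle, all the fixed components in \eqref{eq:triangle} are connected. So \eqref{eq:triangle} holds for $\Stab^X$ up to a sign on each component, and {\bf B2} shows that this sign is $+$.

\section{Local tensor coordinates}\label{sec:ltc}

\subsection{Geometric $\check R$-matrices}
For a permutation $\sigma$, we write the domain of $\Stab_\sigma$ as $\cH_{\sigma(1)}\otimes\cH_{\sigma(2)}\otimes\cdots$ and extend scalars to $\C(z,\h)$. The restrictions to the fixed components form a triangular matrix with nonzero diagonal. By (C2), $\Stab_\sigma$ is an isomorphism onto $\Hb_J$. For two sources define
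\[
\check R_{jl}(u)=\Stab_{(l,j)}^{-1}\Stab_{(j,l)}\colon\ \cH_j\otimes\cH_l\to\cH_l\otimes\cH_j,\qquad u=z_j-z_l .
\]
It depends only on $u$ and $\h$, since the diagonal of $\A$ acts trivially. It preserves the total weight.

\begin{proposition}\label{prop:ltc}
Let $\sigma'$ be obtained from $\sigma$ by transposing the neighbors $j=\sigma(a)$ and $l=\sigma(a+1)$. Then $\Stab_{\sigma'}^{-1}\Stab_\sigma$ is $\check R_{jl}(z_j-z_l)$ acting in the factors $a$ and $a+1$. In particular the $\check R_{jl}$ satisfy the braid form of the Yang-Baxter equation. The limit $\check R_{jl}(\infty)$ is the flip times a diagonal matrix of signs.
\end{proposition}

\begin{proof}
Apply \eqref{eq:triangle} to $\sigma$ and $\sigma'$, merging $j$ and $l$. For the limit, divide the restriction of each envelope to $F'$ by $e(\N^-_{F'})$. By {\bf B2} and {\bf B3} the resulting matrix is $1+O(1/u)$, and $e(\N^-)/e(\N^+)\to\pm1$.
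\end{proof}

Let $\beta\colon\Z^m\times\Z^m\to\{\pm1\}$ be bimultiplicative, and let $\eta_j\colon\Z^m\to\{\pm1\}$ be characters. Write $\lambda^a$ for the weight in the $a$-th tensor factor. Since each $\check R_{jl}$ preserves the total weight, Proposition \ref{prop:ltc} remains true for the maps
\begin{equation}\label{eq:twist}
\widetilde\Stab_\sigma=\Stab_\sigma\circ\prod_{a<b}\beta(\lambda^a,\lambda^b)\,\eta_{\sigma(a)}(\lambda^b).
\end{equation}
These signs play the role of the polarization in \cite{MO}.

\subsection{Two auxiliary sources}
For an auxiliary source we identify $\cH_j$ with $\V$, sending the Thom class of weight $\epsilon_i$ to $v_i$. Let $P$ be the super flip. Define $P'$ on $\V\otimes\V$ by
\[
P'(v_i\otimes v_i)=s_i\,v_i\otimes v_i,\qquad P'(v_i\otimes v_{i'})=-v_{i'}\otimes v_i\quad(i\ne i').
\]

\begin{lemma}\label{lem:VV}
For the mixed bundles over flags in $\C^2$, the $\check R$-matrix of $\Stab^X$ is $(\h+uP')/(\h+u)$. There is a $\beta$ such that, with trivial $\eta$, the twisted $\check R$-matrix of two auxiliary sources is $(\h+uP)/(\h+u)$.
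\end{lemma}

\begin{proof}
Use the order $(1,2)$. In weight $2\epsilon_i$ the variety is a point if $s_i=1$ and $\gl(2)$ if $s_i=-1$. So $\kappa_{ii}$ is $1$ or $z_2-z_1+\h$, respectively.

In weight $\epsilon_i+\epsilon_{i'}$ with $i<i'$, the variety is one of the four bundles over $\mathbb P^1$ of \cite[\S4.2]{RR}. Let $t$ be the Chern class of the tautological line. The closures of the two attracting sets are the two components of the divisor $\phi_{21}=0$. Their classes are
\[
\kappa_{ii'}=z_2-t,\qquad\kappa_{i'i}=t-z_1+\h ,
\]
and they satisfy the axioms. The classes $\kappa'$ for the order $(2,1)$ are obtained by exchanging $z_1$ and $z_2$. We find
\[
(\h+u)\kappa_{ii'}=\h\kappa'_{ii'}-u\kappa'_{i'i},\qquad(\h+u)\kappa_{i'i}=\h\kappa'_{i'i}-u\kappa'_{ii'},
\]
which proves the first claim.

We have $\Stab_{(1,2)}(v_i\otimes v_{i'})=\pm\kappa_{ii'}\tau$. The transposition in $\GL(V_\ell)$ exchanges the two orders and preserves the orientation defining $\tau$. So the signs are the same for both orders, and $\check R$ is conjugate to $(\h+uP')/(\h+u)$ by a diagonal matrix of signs. The same is true of $(\h+uP)/(\h+u)$. Finally, the signs $\beta(\epsilon_i,\epsilon_{i'})$ can be chosen freely.
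\end{proof}

\subsection{Vacuum matrix elements}
The idea of computing these by Euler classes comes from \cite{MO}.

\begin{lemma}\label{lem:vac}
Let $0$ be an auxiliary source, let $j$ be a bow edge, and let $\tau^\circ\in\cH_j$ be the vacuum class. The coefficient of $\tau^\circ\otimes v_i$ in $\check R_{0j}(u)(v_i\otimes\tau^\circ)$ is
\[
\pm\frac{u+s_i\lambda_i^\circ\h}{u+\varsigma_j\h}.
\]
\end{lemma}

\begin{proof}
Let $F$ be the component of $v_i\otimes\tau^\circ$. The vacuum has the smallest dimension vector. So among the components of the same total weight with nonzero cohomology, $F$ has strictly the least height for the order $(j,0)$. The envelopes of the others for this order therefore vanish on $F$. Restricting to $F$, we see that the coefficient is $e(\N^-)/e(\N^+)$, where the signs refer to the order $(0,j)$. This equals $\pm e(\Delta)^{-1}$, where $\Delta=\N^+-(\N^-)^\vee$ is evaluated at the origin.

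Put $z_j=0$, $z_0=u$, $q=e^\h$, $q_e=q^{s(e)}$ and $t=q^{\varsigma_j}$. The character of the tangent space of $Y$ is the sum of
\begin{align*}
\text{arrow edges:}\quad&V_+V_-^\vee+q_eV_-V_+^\vee,\\
\text{bow edges:}\quad&(1-q_e)V_+V_-^\vee+q_e(V_-V_-^\vee+V_+V_+^\vee)+q_eV_+\C_e^\vee+\C_eV_-^\vee,\\
\text{inner vertices:}\quad&(q_v^{-1}-1)V_vV_v^\vee\ \text{ if pure},\qquad-V_vV_v^\vee\ \text{ if mixed}.
\end{align*}
Write $V_v=V_v'+V_v''$ for the parts belonging to $0$ and $j$, and put $U_v=(V_v'')^\vee$. Then $V'_v=e^u$ to the right of the $i$-th arrow edge, and $V_v'=0$ to its left.

The contribution of a vertex to $\Delta$ is the sum of $\frac12(q_e^{-1}-q_e)V_v'U_v$ over the two adjacent edges. Assign these terms to the edges, and let $q_i=q^{s_i}$. The contributions to $e^{-u}\Delta$ are then as follows.
\begin{itemize}
\item An edge to the left of the $i$-th arrow edge contributes $0$.
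\item The $i$-th arrow edge contributes $(1-q_i^{-1})U_-+\frac12(q_i^{-1}-q_i)U_+$.
\item An edge of either type to its right contributes $\bigl(\frac12(q+q^{-1})-1\bigr)(U_+-U_-)$. The bow edge $j$ contributes $t-1$ in addition, if it lies there.
\end{itemize}
The sum telescopes, since $U_\ell=0$. With $U_\pm$ taken at the $i$-th arrow edge, we get
\[
e^{-u}\Delta=(1-q_i^{-1})(U_--q_iU_+)+\begin{cases}t-1,&i\le p_j,\\0,&i>p_j.\end{cases}
\]

We read off the characters from the proof of Proposition \ref{prop:one}. The maps $A,C,b$ preserve characters, while $B_\pm$, $a$ and $D$ divide them by $q_e$. Put $c=c_i^\circ$.

Let $i\le p_j$. A space $V_v''$ of dimension $d$ on this side has character $1+t+\cdots+t^{d-1}$. Put $d=\dim V''_-$. If $q_i=t$, the formula gives $t^{1-d-c}-t^{-d}$. In the vacuum either $c=1$ or $c=d=0$, so this equals $t-t^c$. If $q_i=t^{-1}$, then $d=0$ in the vacuum, and the formula gives $t-t^{-c}$.

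Let $i>p_j$. Then $U_--q_iU_+$ is dual to $V_-''/DV_+''$, so it vanishes if $c=0$. Suppose $c>0$. Then $k_j<0$, and the space to the right of the bow edge is generated by $a(1)$, of character $t^{-1}$. Each arrow edge between the bow edge and the $i$-th one has $q_e=t$ and lowers the dimension by one. So the generator keeps the character $t^{-1}$, and $U_--q_iU_+=t+\cdots+t^c$. For all $c$ we get $t-t^{1-c}$ if $q_i=t$, and $t-t^{1+c}$ if $q_i=t^{-1}$.

In all four cases $e^{-u}\Delta=q^{\varsigma_j}-q^{s_i\lambda_i^\circ}$.
\end{proof}

\section{Yangian $R$-matrices of $\gl(M|N)$}\label{sec:yang}

\subsection{Evaluation modules}
Let $R(u)=1+\h P/u$, and let $e_{ab}$ be the matrix units of $\V$. A module over the Yangian of $\gl(M|N)$ \cite{Naz} is a superspace with an even operator series $L(u)=\sum e_{ab}\otimes L_{ab}(u)=1+O(1/u)$ such that
\begin{equation}\label{eq:RLL}
R(u-u')L_1(u)L_2(u')=L_2(u')L_1(u)R(u-u').
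\end{equation}
On a tensor product $U\otimes U'$ we use $L^{U'}(u)L^U(u)$. The evaluation module $\cO_j(z)$ has
\[
L(u)=1+\frac{\h\,\Omega}{u-z},\qquad\Omega=\sum_{a,b}s_b\,e_{ab}\otimes E_{ba}.
\]

Call a weight vector \emph{extremal} if it is killed by $L_{ab}(u)$ for $a<b$ and is an eigenvector of all $L_{aa}(u)$. By the PBW theorem, a weight-graded module generated by an extremal vector has a unique irreducible graded quotient, and this quotient is determined by the eigenvalues. The vacuum of $\cO_j(0)$ is extremal, with eigenvalues $1+s_a\lambda_a^\circ\h/u$.

\begin{lemma}\label{lem:uniq}
Over $\C(z,\h)$, an intertwiner $\cO_j(z_j)\otimes\cO_l(z_l)\to\cO_l(z_l)\otimes\cO_j(z_j)$ is determined by the scalar by which it acts on the product of the vacua.
\end{lemma}

\begin{proof}
The product of the vacua spans its weight space, so it is enough to show that it is cyclic. Let $\Omega_j$ and $\Omega_l$ be the operators $\Omega$ of the two factors. The coefficients of $u^{-1}$ and $u^{-2}$ in $L(u)$ are $\h(\Omega_j+\Omega_l)$ and $\h(z_j\Omega_j+z_l\Omega_l)+\h^2\Omega_l\Omega_j$. Suitable linear combinations of them tend to $\Omega_j$ and $\Omega_l$ as $z_j-z_l\to\infty$. Both modules are irreducible over $\gl(M|N)$. So each weight space contains vectors, generated from the product of the vacua, that tend to a basis.
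\end{proof}

The \emph{Yangian $\check R$-matrix} $\check R^{\rm Y}_{jl}(z_j-z_l)$ is the intertwiner for which this scalar is $1$. Its existence is also a consequence of the proof below.

\subsection{The identification}

\begin{theorem}\label{thm:main}
Let $Q$ be any marked quiver. There are isomorphisms $\cO_j\otimes\C(\h)\cong\cH_j$, taking each $|c\rangle$ to a multiple of $\tau_c$, and signs $\beta$, $\eta_j$, such that the maps
\[
\widetilde\Stab_\sigma\colon\ \cO_{\sigma(1)}\otimes\cdots\otimes\cO_{\sigma(K)}\otimes\C(z,\h)\longrightarrow\Hb_Q
\]
of \eqref{eq:twist} are isomorphisms with the following property. If $\sigma'$ is obtained from $\sigma$ by transposing the neighbors $j=\sigma(a)$ and $l=\sigma(a+1)$, then
\[
\widetilde\Stab_{\sigma'}^{-1}\,\widetilde\Stab_\sigma=\rho_{jl}(z_j-z_l)\,\check R^{\rm Y}_{jl}(z_j-z_l),
\]
acting in the factors $a$ and $a+1$. The scalar $\rho_{jl}$ is $\pm e(\N^-)/e(\N^+)$ at the product of the two vacua in $Y_{\{j,l\}}$.
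\end{theorem}

\begin{proof}
Twist all envelopes by the $\beta$ of Lemma \ref{lem:VV}, for the moment with trivial $\eta_j$. Put $T^j(u)=P\check R_{0j}(u)$, where $0$ is an auxiliary source. This is an even operator on $\V\otimes\cH_j$. By Lemma \ref{lem:VV}, the braid relation for two auxiliary sources and $j$ says that $T^j$ satisfies \eqref{eq:RLL}.

By Proposition \ref{prop:ltc}, $T^j(\infty)=\sum e_{aa}\otimes\theta_a$, where the $\theta_a$ are diagonal matrices of signs. Letting $u\to\infty$ in \eqref{eq:RLL} shows that the $\theta_a$ commute with the entries of $T^j$. Let $\cH'\subset\cH_j$ be generated from $\tau^\circ$ by the coefficients of these entries at $u=\infty$. On $\cH'$ each $\theta_a$ is a scalar, which we call $\eta_j(\epsilon_a)$. We let the character $\eta_j$ act on any weight-graded space through its weights. The operator $\eta_j\otimes\eta_j$ commutes with $R$. Hence
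\[
L^j(u)=\frac{u+\varsigma_j\h}{u}\,(\eta_j\otimes1)\,T^j(u)
\]
makes $\cH'$ a Yangian module.

For $a<b$ the entry $L^j_{ab}$ lowers some partial sum of the weight, so it kills $\tau^\circ$. By Lemma \ref{lem:vac}, $L^j_{aa}(u)\tau^\circ=(1+s_a\lambda_a^\circ\h/u)\tau^\circ$. So $\cH'$ has the irreducible module $\cO_j(0)$ as a graded quotient. By Proposition \ref{prop:one}, the weight spaces of $\cH_j$ and $\cO_j$ have the same dimensions. Therefore $\cH_j=\cH'\cong\cO_j(0)$. Since the weight spaces are lines, this isomorphism takes $|c\rangle$ to a multiple of $\tau_c$.

Next use the braid relation for the sources $0,j,l$. It says that $\check R_{jl}$ carries $T^l(u-z_l)T^j(u-z_j)$ on $\cH_j\otimes\cH_l$ to $T^j(u-z_j)T^l(u-z_l)$ on $\cH_l\otimes\cH_j$. Let $g_{jl}=1\otimes\eta_j$ on $\cH_j\otimes\cH_l$. Since $L^l$ preserves the total weight, conjugating it by $\eta_j$ on $\V$ is the same as conjugating it by $\eta_j$ on $\cH_l$. Thus, up to a scalar function symmetric in $j$ and $l$,
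\[
T^lT^j=(\eta_l\eta_j\otimes1\otimes1)\ g_{jl}\,L^lL^j\,g_{jl}^{-1}.
\]
The first factor is also symmetric in $j$ and $l$. So $g_{lj}^{-1}\check R_{jl}\,g_{jl}$ is an intertwiner of Yangian modules. This operator is the $\check R$-matrix of the maps \eqref{eq:twist} with the characters $\eta_j$ just defined.

In the weight of the product of the vacua, only one fixed component has nonzero cohomology. By {\bf B2}, the operator acts there by $\pm e(\N^-)/e(\N^+)$. Lemma \ref{lem:uniq} and Proposition \ref{prop:ltc} complete the proof.
\end{proof}

\begin{corollary}
The Yangian of $\gl(M|N)$ acts on $\Hb_Q$ in such a way that every $\widetilde\Stab_\sigma$ is an isomorphism from $\cO_{\sigma(1)}(z_{\sigma(1)})\otimes\cdots\otimes\cO_{\sigma(K)}(z_{\sigma(K)})$.

If $Q$ is separated, then for any arrangement of the marks the factors are $\Lambda^{k_j}\V$ for the unmarked bow edges and $S^{k_j}\V$ for the marked ones. If moreover no bow edge is marked, then $\Hb_Q$ is the ordinary localized equivariant cohomology of the smooth varieties $X$, and the envelopes of the Thom classes are the classes $\pm\kappa_{\sigma,c}$.
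\end{corollary}

\begin{proof}
By the theorem, the action transported by $\widetilde\Stab_\sigma$ does not depend on $\sigma$. The rest is in Sections \ref{sec:osc} and \ref{sec:ord}.
\end{proof}

\section{Super weight functions}\label{sec:wf}

In this section $Q$ is separated, its bow edges are unmarked, and all $k_j\ge1$. Put $n=\sum k_j$.

\subsection{Slices}\label{sec:slice}
On a bow edge of charge $k\ge1$, the map
\[
(A,b,bB_-,\ldots,bB_-^{k-1})\colon V_-\to V_+\oplus\C^k
\]
is an isomorphism. Indeed, $\dim\ker A=k$, and by \eqref{eq:tri} and (S1) each further component lowers the dimension of the kernel until it is zero. In these coordinates \eqref{eq:tri} is an affine-linear condition on $B_-$, and $B_+$ and $a$ are blocks of $B_-$.

Iterating, we identify the space at the middle vertex with $\C^n$. Its weights are
\begin{equation}\label{eq:spec}
z_j,\ z_j+\h,\ \ldots,\ z_j+(k_j-1)\h,\qquad j=1,\ldots,K.
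\end{equation}
The bow half of the quiver becomes $\GL(n)\times\mathcal S$ for a $\T$-invariant affine subspace $\mathcal S\subset\gl(n)$, and
\[
X=\{(\cF_\bullet,\phi)\in\hF_\lambda\mid\phi\in\mathcal S\}.
\]
The group $\GL(n)$ acts freely on the bow half, so its moment map is a submersion. Hence $X$ is the zero locus of a transversal section of the trivial bundle $\mathcal N=\gl(n)/\mathcal S$. If all $k_j=1$, then $X=\hF_\lambda$.

\subsection{Defining representations}
Let all $k_j=1$. The fixed components are indexed by the words $I=(i_1,\ldots,i_n)$ in the letters $1,\ldots,m$. Introduce a variable $t_a^i$ whenever $i\ge i_a$, and put $t^m_a=z_a$. The variables $t^i_a$ stand for the Chern roots of $\cF_i$.

For a given $i$, write $t_a=t_a^{i-1}$ and $t'_a=t_a^i$. With all products taken over the variables that exist, define
\[
K_i=\frac{\prod_{a<b}(t'_b-t_a)}{\prod_{a<b}(t_b-t_a)}\cdot
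\begin{cases}
\dfrac{\prod_{a<b}(t_b-t'_a+\h)}{\prod_{a<b}(t_b-t_a+\h)},&s_i=1,\\[3ex]
\displaystyle\prod_a\frac{\h}{t'_a-t_a+\h}\cdot\frac{\prod_{a<b}(t'_b-t'_a+\h)}{\prod_{a<b}(t'_b-t_a+\h)},&s_i=-1.
\end{cases}
\]
The \emph{super weight function} is $W_I=\Sym(K_1\cdots K_m)$, where we sum over the permutations of the variables of each level $i<m$. For $m=2$ these are the four families of \cite{RR}. If there are no marks, they are the Tarasov-Varchenko functions \cite{RTV}, up to normalization.

Let $W_{\sigma,I}$ be obtained by replacing $z_a$ with $z_{\sigma(a)}$. Here and in $\kappa_{\sigma,I}$, words are read in the order $\sigma$. Substituting the weights of $\cF_i$ at the fixed flags for the variables of level $i$ defines a localized class $[W_{\sigma,I}]$. We regard $I\mapsto W_{\sigma,I}$ as a linear map $W_\sigma$ on $\V^{\otimes n}$.

\begin{theorem}\label{thm:wf}
For $\sigma,\sigma'$ as in Proposition \ref{prop:ltc} and $u=z_{\sigma(a)}-z_{\sigma(a+1)}$, we have
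\begin{equation}\label{eq:exch}
W_\sigma=W_{\sigma'}\circ\frac{\h+uP'_{a,a+1}}{\h+u}.
\end{equation}
Moreover, $[W_{\sigma,I}]=\kappa_{\sigma,I}$ for all $\sigma$ and $I$.
\end{theorem}

\begin{proof}
The factors of $K_1\cdots K_m$ that involve a subscript other than $a$ and $a+1$ have a product that is symmetric in $t^i_a,t^i_{a+1}$ on each level. This product is the same for $I$ and for the word with these two letters exchanged. So it suffices to prove \eqref{eq:exch} for $n=2$.

In that case \eqref{eq:exch} makes two claims. On the $+1$ eigenspace of $P'$, the function $W$ is symmetric in $z_1,z_2$. On the $-1$ eigenspace, it is $z_2-z_1+\h$ times a symmetric function. We use induction on $m$; the identities needed are those of the case $n=2$ in \cite[\S5]{RR}. For the word $(m,m)$ we have $W=1$ if $s_m=1$ and $W=z_2-z_1+\h$ if $s_m=-1$, as required.

For the words $(i,m)$ and $(m,i)$ with $i<m$, the lower levels give a common factor. Put $t=t^{m-1}$. If $s_m=1$, the two values of $K_m$ are $z_2-t$ and $t-z_1+\h$. If $s_m=-1$, they are $z_2-t$ and $z_1-t+\h$, both multiplied by $z_2-z_1+\h$ and by a common symmetric function. In both cases their difference and their sum have the required forms.

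Suppose that both letters are less than $m$. By induction it suffices to show that
\[
\Sym_tK_m\qquad\text{and}\qquad\frac{\Sym_t\bigl((t_2-t_1+\h)K_m\bigr)}{z_2-z_1+\h}
\]
are symmetric in $z$. Let the superscripts $t$ and $z$ denote the exchange of the corresponding variables. If $s_m=1$, then $K_m=g/\bigl((t_2-t_1)(t_2-t_1+\h)\bigr)$ with $g=(z_2-t_1)(t_2-z_1+\h)$, and
\[
g-g^t=(t_2-t_1)(z_2-z_1+\h),\qquad g-g^z=(z_2-z_1)(t_2-t_1+\h).
\]
If $s_m=-1$, then $K_m$ is $(z_2-z_1+\h)\,g/(t_2-t_1)$ times a function symmetric in $t$ and in $z$. Here $g=(z_2-t_1)(z_1-t_2+\h)$, and
\[
g-g^t=(t_2-t_1)(z_1-z_2+\h),\qquad g-g^z=(z_2-z_1)(t_1-t_2+\h).
\]
These identities give both symmetries, and \eqref{eq:exch} is proved.

The classes $\kappa_{\sigma,I}$ also satisfy \eqref{eq:exch}, by Section \ref{sec:ord} and Lemma \ref{lem:VV}. This relation expresses the classes of a word with two neighboring letters exchanged through those of the original word. So it remains to treat a weakly increasing $I$, for all $\sigma$. By symmetry we may take $\sigma$ to be the identity.

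This $I$ has the greatest height. So $\kappa_I$ restricts to $e(\N^-)$ at $I$ and to zero elsewhere. Consider a term of $W_I$ that is nonzero at some fixed flag. The value of $t_a^{i-1}$ equals that of some $t^i_b$, and the factors $t'_b-t_a$ force $b\le a$. By induction on $a$ we get $b=a$. Hence the flag is $I$, and the only nonzero term has $t^i_a=z_a$.

The tangent bundle of $\hF_\lambda$ has the class
\[
\sum_i\Hom(\cF_{i-1},\cF_i/\cF_{i-1})+e^\h\sum_{s_i=1}\Hom(\cF_i/\cF_{i-1},\cF_{i-1})+e^\h\sum_{s_i=-1}\Hom(\cF_i/\cF_{i-1},\cF_i).
\]
At $t^i_a=z_a$, the factor $K_i$ is the Euler class of the repelling part of the terms with index $i$. So the value of $W_I$ at $I$ is $e(\N^-)$.
\end{proof}

\subsection{Exterior powers}
For arbitrary $k_j\ge1$ we restrict from $\hF_\lambda$ to $X$, in the spirit of the fusion of bow edges in \cite{BR}. Given $\sigma$, order the basis of $\C^n$ by taking the blocks of \eqref{eq:spec} in the order $\sigma$. Given $c=(c^{(j)})$, let $I_j$ be the weakly increasing word with $c^{(j)}_i$ letters $i$. Let $I$ be the concatenation of the $I_j$ in the order $\sigma$. By the proof of Proposition \ref{prop:one}, the origin of the component $c$ lies over the flag $I$.

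Let $\gamma_c$ be the product over $j$ of the values of $[W_{I_j}]$ at $I_j$, specialized to \eqref{eq:spec}. Each of its linear factors is a positive multiple of $\h$, so $\gamma_c\ne0$.

\begin{theorem}
We have $[W_I]\big|_X=\gamma_c\,e(\mathcal N^-)\,\kappa_{\sigma,c}$, where $\mathcal N^-$ is the $\sigma$-repelling part of $\mathcal N$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:wf} and \eqref{eq:triangle}, $[W_I]$ is the envelope of $\prod_j[W_{I_j}]$ for the partition of the basis into blocks. After the specialization \eqref{eq:spec}, the torus of this partition is $\A$, and the product comes from $\T/\A$-equivariant cohomology. Thus $[W_I]$ satisfies {\bf B1}--{\bf B3} on $\hF_\lambda$ with respect to $\A$.

On its support $\phi$ is block triangular, so the $\mathcal N^-$-component of the section defining $X$ vanishes there. By the excess intersection formula, $[W_I]|_X=e(\mathcal N^-)\kappa'$, where $\kappa'$ satisfies {\bf B1} on $X$. At each fixed component of $X$, the repelling normal bundle in $\hF_\lambda$ is the sum of $\mathcal N^-$ and the repelling normal bundle in $X$. Hence $\kappa'$ satisfies {\bf B3}, and it satisfies {\bf B2} with $\gamma=\gamma_c$. By uniqueness, $\kappa'=\gamma_c\kappa_{\sigma,c}$.
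\end{proof}

\end{document}
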